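\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf\Psi}
\newcommand{\bM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{The spectral mapping theorem for hyperbolic systems\\ with crossing speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear hyperbolic systems on an interval are considered whose characteristic speeds may cross. It is proved that the weak spectral mapping theorem always holds in $L^2$. It holds in every $L^p$ and for the supremum norm under a mild condition on the crossings, which piecewise analytic speeds satisfy. For smooth speeds it is false: a $2\times2$ system with $C^\infty$ coefficients is constructed which conserves energy, has purely imaginary spectrum, and grows exponentially in $L^p$ for every $p\neq2$. A simply supported Timoshenko beam can behave in the same way.
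\end{abstract}

\section{Introduction}

The eigenvalues of a matrix determine the exponential growth rate of the associated differential equation, whichever norm is used. Zabczyk \cite{Za75} showed that this fails for $C_0$-semigroups, and Renardy \cite{Re94} found a counterexample among wave equations in two space dimensions. Hyperbolic systems in one space dimension behave better. Neves, Ribeiro and Lopes \cite{NRL86} proved that their growth in $L^p$ is determined by the spectrum, and Lichtner \cite{Li08} established the spectral mapping theorem, including the case of the supremum norm. These results justify spectral stability tests in boundary control \cite{BC16}. The version for the supremum norm also underlies linearized stability and centre manifold theory for semilinear systems \cite{LRR07}.

The theorems of \cite{NRL86,Li08} exclude crossing speeds. In essence, two components that are coupled in the interior must have speeds which either agree everywhere or agree nowhere. A separation condition of this kind also occurs in the work of Lunyov and Malamud \cite{LM21} on Riesz bases. For time-periodic problems, Kmit and Recke \cite{KR16} admit crossings at which the coupling vanishes. The restriction is not a natural one: it already fails for a Timoshenko beam whose two wave speeds agree at a single point. In this article we settle the question whether it can be dropped.

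In the Hilbert space $L^2$, Jacob, Kaiser and Zwart \cite{JKZ21} did allow crossings. They obtained a Riesz basis, and with it spectrum determined growth, for port-Hamiltonian systems that generate a group. Their idea is to dispense with eigenvalue asymptotics and to attach a control to the boundary conditions. Boundedness of the map from control to state then forces the characteristic determinant to stay away from zero on a vertical line. A related stability criterion in $L^2$ is due to Trostorff and Waurick \cite{TW22}. We are not aware of a spectral mapping theorem, or of a counterexample, for coupled crossing characteristics and $p\ne2$.

Our main result shows that the restriction can be dropped for $p=2$ and for no other $p$. For $p\neq 2$ it can be replaced by a much weaker condition, which covers all piecewise analytic speeds. The counterexample is linear, autonomous, smooth and conservative. It thus differs from the dependence of stability on the norm that Coron and Nguyen \cite{CN15} found for quasilinear systems.

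The proof applies the boundary control argument of \cite{JKZ21} to time-periodic controls of class $L^p$. This turns the characteristic matrix into a convolution operator whose invertibility decides the question. The description of semigroup spectra by periodic problems goes back to Pr\"uss \cite{Pr84} and to Latushkin and Montgomery-Smith \cite{LMS95}. If two speeds agree on a Cantor set of positive measure, the convolution kernel can have a singular continuous part, and the phenomenon of Wiener and Pitt \cite{WP38} becomes possible. Its $L^p$ counterpart was studied by Igari \cite{Ig69} and Zafran \cite{Zaf73}; we prove the version that we need. Singular parts are likewise excluded in Henry's theorem on neutral delay equations \cite{He74}.

\medskip\noindent
{\bf Notation:} We write $X_p:=L^p((0,1);\C^d)$ for $1\le p\le\infty$. The spectrum and the resolvent set of an operator are $\sigma(\cdot)$ and $\rho(\cdot)$. Lebesgue measure is denoted by $|\cdot|$, and $\psi_*\mu$ is the image of a measure $\mu$ under a map $\psi$. Circles carry their normalized measure, and $(U_\theta h)(t):=h(t+\theta)$. The symbol $\lesssim$ means $\le$ up to a constant independent of the functions involved.

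\section{Main Result}

We study systems on $\zeta\in[0,1]$, $t\ge0$, of the form
\begin{equation}\label{pde}
a(\zeta)\frac{\partial x}{\partial t}+\frac{\partial x}{\partial\zeta}=C(\zeta)x,\qquad
\begin{bmatrix}x_+(0,t)\\x_-(1,t)\end{bmatrix}=K\begin{bmatrix}x_+(1,t)\\x_-(0,t)\end{bmatrix}.
\end{equation}

\begin{assumption}\label{A1}
The matrix $a=\diag(a_1,\dots,a_d)$ is real and $a_j,1/a_j\in L^\infty(0,1)$. Each $a_j$ has constant sign, and $x_+$, $x_-$ collect the components with $a_j>0$ and $a_j<0$, respectively. Further, $C=(c_{jk})\in L^\infty((0,1);\C^{d\times d})$ and $K\in\C^{d\times d}$.
\end{assumption}

The characteristic speeds are the functions $1/a_j$. We put
\[
\alpha_j(\zeta):=\int_0^\zeta a_j(\eta)\,d\eta,\qquad \alpha:=\diag(\alpha_j),\qquad \phi_{jk}:=\alpha_j-\alpha_k .
\]
We write the boundary condition as $W_0x(0)+W_1x(1)=0$, where $[W_0\ W_1]$ has rank $d$. For $p<\infty$ the operator
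\[
A_px:=a^{-1}(Cx-x'),\qquad \mathcal D(A_p):=\{x\in W^{1,p}\mid W_0x(0)+W_1x(1)=0\},
\]
generates a $C_0$-semigroup $(T_p(t))_{t\ge0}$ on $X_p$. Indeed, for $C=0$ the variable $|\alpha_j(\zeta)|$ turns the $j$th equation into transport with unit speed, which is solved explicitly. The term $a^{-1}C$ is a bounded perturbation. This construction also shows that $T_p(t)$ is the restriction of $T_1(t)$ to $X_p$, and that $T_1(t)$ restricts to a locally bounded semigroup $T_\infty(t)$ on $X_\infty$. The growth bounds are
\[
\omega_p:=\lim_{t\to\infty}t^{-1}\log\|T_p(t)\|,\qquad 1\le p\le\infty,
\]
and $e^{\omega_pt}$ is the spectral radius of $T_p(t)$.

For $s\in\C$ let $\Psi^s(\zeta,\eta)$ be the solution of $\partial_\zeta\Psi=(C-sa)\Psi$ with $\Psi^s(\eta,\eta)=I$. Define
\[
M(s):=W_0+W_1\Psi^s(1,0),\qquad g(s):=\det M(s),\qquad \Sigma:=\{s\in\C\mid g(s)=0\}.
\]
By variation of constants, $\sigma(A_p)=\Sigma$ for every $p<\infty$. Each point of $\Sigma$ is an eigenvalue with a Lipschitz eigenfunction.

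\begin{definition}
The \emph{weak spectral mapping theorem} holds in $X_p$ if
\begin{equation}\label{smt}
\sigma(T_p(t))\setminus\{0\}=\overline{e^{t\Sigma}}\setminus\{0\}\qquad\text{for all }t>0 .
\end{equation}
\end{definition}

Clearly \eqref{smt} implies $\omega_p=\sup\Re\Sigma$.

\begin{definition}
The system \eqref{pde} has \emph{tame crossings} if for all $j\ne k$ the function $\phi_{jk}$ takes only countably many values on
\[
Z_{jk}:=\{\zeta\mid a_j(\zeta)=a_k(\zeta),\ c_{jk}(\zeta)\ne0\},
\]
after a null set has been removed from $Z_{jk}$.
\end{definition}

\begin{theorem}\label{main}
Under Assumption \ref{A1} the following statements hold.
\begin{enumerate}
\item The weak spectral mapping theorem holds in $X_2$.
\item If the crossings are tame, then it holds in $X_p$ for all $1\le p\le\infty$.
\item There are positive, $1$-periodic functions $a_1,a_2\in C^\infty(\R)$ such that for
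\begin{equation}\label{ex}
a_1\frac{\partial x_1}{\partial t}+\frac{\partial x_1}{\partial\zeta}=x_2,\qquad
a_2\frac{\partial x_2}{\partial t}+\frac{\partial x_2}{\partial\zeta}=-x_1,\qquad x(0,t)=x(1,t),
\end{equation}
the operator $A_2$ is skew-adjoint for the energy norm $(\int_0^1x^*ax\,d\zeta)^{1/2}$, so that $\Sigma\subset i\R$, whereas $\omega_p>0$ for every $p\in[1,\infty]\setminus\{2\}$. For finite $p\ne2$,
\[
\omega_p\ge\frac1{11}\exp\Big(-\frac{\pi p}{2|p-2|}\Big).
\]
\end{enumerate}
\end{theorem}

Theorem \ref{main} is proved in Section \ref{sec:proof}.

\begin{remark}\label{rem:tame}
The crossings are tame if each set $\{a_j=a_k\}$ is, up to a null set, a countable union of intervals, since $\phi_{jk}$ is constant on each of them. This covers piecewise analytic speeds, and continuous speeds for which the boundary of $\{a_j=a_k\}$ is a null set. The crossings are also tame if $c_{jk}$ vanishes wherever $a_j=a_k$.
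\end{remark}

\begin{remark}
The results for $X_\infty$ carry over to the space $X_c$ of continuous functions satisfying the boundary condition. For $s\notin\Sigma$ this space is the closure of $(s-A_1)^{-1}X_\infty$ in $X_\infty$. Hence it is invariant under $T_\infty(t)$ and under the resolvent of $T_\infty(t)$. It contains the eigenfunctions, so \eqref{smt} passes from $X_\infty$ to $X_c$. Moreover, every $x\in X_\infty$ is an $X_1$-limit of test functions of no larger supremum norm. Thus $T_\infty(t)$ has the same norm on $X_c$ and on $X_\infty$.
\end{remark}

\begin{remark}
Replace $C$ by $C-\varepsilon a$ in \eqref{ex}, with $0<\varepsilon<\omega_\infty$. Then all eigenvalues have real part $-\varepsilon$ and the energy decays exponentially. Nevertheless, by the uniform boundedness principle, some continuous initial state has a solution whose supremum norm grows exponentially along a sequence of times.
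\end{remark}

\section{Preliminaries on measures and convolution operators}

Let $\mathcal M_0$ denote the finite complex measures, on the line or on a circle, that have no singular continuous part. They form a closed convolution algebra which is invariant under translation and reflection. Any measure dominated by a positive element of $\mathcal M_0$ lies in $\mathcal M_0$.

\begin{lemma}\label{area}
Let $\psi:[0,1]\to\R$ be Lipschitz, and let $b\in L^1(0,1)$ vanish a.e.\ on $\{\psi'=0\}$. Then $\psi_*(b\,d\zeta)$ is absolutely continuous.
\end{lemma}

\begin{proof}
For a Borel null set $N$ the area formula gives $\int_{\psi^{-1}(N)}|\psi'|\,d\zeta=0$. Hence $\psi'$, and therefore $b$, vanishes a.e.\ on $\psi^{-1}(N)$.
\end{proof}

The next lemma is classical \cite{WP38}.

\begin{lemma}\label{wiener}
Let $\nu\in\mathcal M_0$ be a measure on a circle with $\inf_{k\in\Z}|\hat\nu(k)|>0$. Then $1/\hat\nu$ is the sequence of Fourier coefficients of a finite measure.
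\end{lemma}

\begin{proof}
Let $\nu_d$ be the atomic part of $\nu$. By the Riemann--Lebesgue lemma, $|\hat\nu_d(k)|$ is bounded below for large $|k|$. Since $\hat\nu_d$ is almost periodic, it is bounded below on $\Z$. The maximal ideal space of the algebra of atomic measures is the Bohr compactification of $\Z$, in which $\Z$ is dense \cite{Ru62}. Thus $\nu_d$ is invertible. Now $\nu_d^{-1}*\nu=\delta_0+f$ with $f\in L^1$ and $1+\hat f(k)\ne0$ for all $k$. This element is invertible in the algebra $\C\delta_0+L^1$.
\end{proof}

We now construct the function on which the counterexample is based. Start with the interval $[\frac14,\frac34]$. At step $j\ge1$ remove from each of the $2^{j-1}$ remaining intervals the concentric open interval of length $\frac12 4^{-j}$, called a gap of level $j$. What is left is a Cantor set $Z$ with $|Z|=\frac14$.

For $\zeta\in Z$ put $r_j(\zeta)=-1$ or $+1$ according as $\zeta$ lies to the left or to the right of the gap removed from its interval at step $j$. Under normalized Lebesgue measure on $Z$, the $r_j$ are independent symmetric signs.

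Choose positive integers $e_j$ with $e_{j+1}\ge e_j+2j+1$, and put
\[
\varepsilon_j:=2^{-e_j},\qquad E_j:=\sum_{k>j}\varepsilon_k .
\]
Then $E_j\le4^{-j}\varepsilon_j$ for $j\ge1$.

\begin{lemma}\label{phi}
If $e_1$ is large enough, there is a $1$-periodic $\phi\in C^\infty(\R)$ with $\phi(0)=0$ and $|\phi|,|\phi'|\le1$, such that $Z$ is the zero set of $\phi'$ in $[0,1]$ and
\begin{equation}\label{digits}
\phi(\zeta)=\sum_{j\ge1}\varepsilon_jr_j(\zeta),\qquad\zeta\in Z .
\end{equation}
\end{lemma}

\begin{proof}
Fix an even function $\beta\in C^\infty(\R)$ of integral one which is positive on $(-\frac12,\frac12)$ and zero elsewhere. For an interval $G$ let $\beta_G$ be its translated and rescaled copy on $G$, again of integral one. Put $\mu_j:=2(\varepsilon_j-E_j)>0$ and $G_0:=(\frac34,\frac54)$. On $\R/\Z$ define
\[
\psi:=-2E_0\beta_{G_0}+\sum_{j\ge1}\mu_j\sum_{G\text{ gap of level }j}\beta_G .
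\]
We have $\mu_j\le2^{2-e_1-j^2}$, and the gaps of one level are disjoint. So the series converges in every $C^k$, and $|\psi|\le1$ for large $e_1$. The zero set of $\psi$ is $Z$.

Since $\mu_k=2E_{k-1}-4E_k$, the integral of $\psi$ over an interval remaining after step $j$ is the telescoping sum $\sum_{k>j}2^{k-j-1}\mu_k=2E_j$. In particular $\psi$ has mean zero, and $\phi(\zeta):=\int_0^\zeta\psi$ is periodic. Finally $\phi(\frac14)=-E_0$, so for $\zeta\in Z$
\[
\phi(\zeta)=-E_0+\sum_{j:\,r_j(\zeta)=1}(2E_j+\mu_j)=\sum_{j\ge1}\varepsilon_jr_j(\zeta).\qedhere
\]
\end{proof}

By \eqref{digits}, the average of $U_{\phi(\zeta)}$ over $Z$ is self-adjoint on $L^2$. On $L^p$, however, it has non-real approximate eigenvalues.

\begin{proposition}\label{approx}
Let $\T=\R/\Z$, $1\le p<\infty$, $p\ne2$, and $\kappa:=\exp(-\frac{\pi p}{2|p-2|})$. There exist $w\in\{i\kappa,-i\kappa\}$ and $h_n\in L^p(\T)$ with $\|h_n\|_p=1$ such that, as $n\to\infty$,
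\begin{align}
\|k*h_n\|_p&\to0&&\text{for all }k\in L^1(\T),\label{ac}\\
\Big\|\int_Zb(\zeta)\big(U_{\pm\phi(\zeta)}h_n-wh_n\big)\,d\zeta\Big\|_p&\to0&&\text{for all }b\in L^1(Z)\text{ and both signs.}\label{sing}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: an approximate eigenfunction on a torus of high dimension.}
Let $v(\theta):=\cos2\pi\theta$ and $f:=e^{(1+i)v}$. Write $\mathbb E$ for the expectation on $\T$ with density $|f|^p/\|f\|_p^p$, and put $\gamma:=\mathbb E[(v')^2]>0$. We have $f''/f=(1+i)v''+2i(v')^2$, and integration by parts gives $\mathbb E[v'']=-p\gamma$. Hence
\[
\mathbb E[f''/f]=\gamma\big(-p+i(2-p)\big).
\]
Set $\Lambda:=\pi/(\gamma|p-2|)$ and $w:=\exp(\frac\Lambda2\mathbb E[f''/f])$. Then $w=\pm i\kappa$.

For large $m\in\mathbb N$ let $\delta:=2^{-m}$ and $N:=\lfloor\Lambda\delta^{-2}\rfloor$. On $\T^N$ define
\[
F(\theta):=\prod_{l=1}^Nf(\theta_l),\qquad (PF)(\theta):=2^{-N}\sum_{r\in\{-1,1\}^N}F(\theta+\delta r).
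\]
Taylor's formula and $N\delta^2\le\Lambda$ give, uniformly in $\theta$,
\[
\frac{PF}{F}(\theta)=\prod_{l=1}^N\frac{f(\theta_l+\delta)+f(\theta_l-\delta)}{2f(\theta_l)}
=\exp\Big(\frac{\delta^2}2\sum_{l=1}^N\frac{f''}f(\theta_l)+O(\delta^2)\Big).
\]
This quotient is bounded independently of $m$. Under the probability density $|F|^p/\|F\|_p^p$ the $\theta_l$ are independent and identically distributed. By the law of large numbers the quotient converges to $w$ in probability. Therefore $\|PF-wF\|_p/\|F\|_p\to0$ as $m\to\infty$.

The argument of $f$ is not constant, so $|\int f|<\|f\|_p$. It follows that
\[
\eta_m:=\frac{\|PF-wF\|_p+|\int F|}{\|F\|_p}\to0\qquad(m\to\infty).
\]

\emph{Step 2: transfer to the circle.}
Fix $m$, and let $J\ge m$. For $j>J$ the number $n_j:=\delta/\varepsilon_j$ is a power of two. Put
\[
\Gamma_J(t):=(n_{J+1}t,\dots,n_{J+N}t),\qquad H_J:=F\circ\Gamma_J .
\]
Since $n_{j+1}/n_j\to\infty$, every nontrivial character of $\T^N$, composed with $\Gamma_J$, has mean zero for large $J$. Consequently
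\begin{equation}\label{equi}
\int_\T G\circ\Gamma_J\to\int_{\T^N}G\qquad(J\to\infty)
\end{equation}
for every continuous function $G$. In particular $\|H_J\|_p\to\|F\|_p$.

The functions $H_J$ are uniformly bounded and have period $1/n_{J+1}$, and their means tend to $\int F$. Hence $k*H_J\to\int k\int F$ uniformly, first for continuous $k$ and then, by density, for all $k\in L^1(\T)$. Thus
\begin{equation}\label{l1}
\limsup_{J\to\infty}\frac{\|k*H_J\|_p}{\|H_J\|_p}\le\eta_m\|k\|_1 .
\end{equation}

Let $j>J$. For $l<j$ the number $n_j\varepsilon_l=2^{e_j-e_l-m}$ is an integer, because $e_j-e_l\ge2j-1\ge m$. Also $n_j\varepsilon_j=\delta$ and $n_jE_j\le4^{-j}$. By \eqref{digits},
\[
n_j\phi(\zeta)\equiv\delta r_j(\zeta)+O(4^{-J})\pmod 1,\qquad\zeta\in Z .
\]
Suppose that $b$ depends on finitely many of the $r_l$ only. For large $J$ it is independent of $r_{J+1},\dots,r_{J+N}$. As $F$ is uniformly continuous, we obtain for both signs, uniformly in $t$,
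\[
\int_Zb(\zeta)H_J(t\pm\phi(\zeta))\,d\zeta=(PF)(\Gamma_J(t))\int_Zb\,d\zeta+o(1).
\]
Applying \eqref{equi} to $G=|PF-wF|^p$ gives
\begin{equation}\label{l2}
\limsup_{J\to\infty}\frac{\big\|\int_Zb\,(U_{\pm\phi}H_J-wH_J)\,d\zeta\big\|_p}{\|H_J\|_p}\le\eta_m\|b\|_1 .
\end{equation}

\emph{Step 3: a diagonal sequence.}
Take a dense sequence $(k_l)$ in $L^1(\T)$, and a dense sequence $(b_l)$ in $L^1(Z)$ consisting of functions as in Step 2. For each $m$ choose $J$ so large that, for $l\le m$, the quotients in \eqref{l1} and \eqref{l2} exceed the right-hand sides by at most $1/m$. Put $h_m:=H_J/\|H_J\|_p$. Then \eqref{ac} and \eqref{sing} hold for all $k_l$ and $b_l$. The expressions there are norms of linear maps of $k$ and $b$, bounded by $\|k\|_1$ and $2\|b\|_1$. So the general case follows by density.
\end{proof}

\section{The time-periodic boundary control system}

We begin with a representation of the fundamental matrix which requires no separation of the speeds. Let $\ell:=\max_j\|a_j\|_\infty$.

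\begin{lemma}\label{measure}
There are matrix measures $m_{\zeta,\eta}$ on $[-\ell,\ell]$, with total variation bounded uniformly in $\zeta,\eta\in[0,1]$, such that
\[
\Psi^s(\zeta,\eta)=\int e^{-s\theta}\,m_{\zeta,\eta}(d\theta),\qquad s\in\C .
\]
If the crossings are tame, then the entries of $m_{\zeta,\eta}$ belong to $\mathcal M_0$.
\end{lemma}

\begin{proof}
The matrix $Y=e^{s\alpha(\zeta)}\Psi^s(\zeta,\eta)e^{-s\alpha(\eta)}$ satisfies
\begin{equation}\label{Y}
\partial_\zeta Y=\big(c_{jk}(\zeta)e^{s\phi_{jk}(\zeta)}\big)_{j,k}\,Y,\qquad Y|_{\zeta=\eta}=I .
\end{equation}
Let $\eta\le\zeta$; the other case is analogous. By Picard iteration, the entry $(j,k)$ of $\Psi^s(\zeta,\eta)$ is the sum, over $n\ge0$ and over all index chains $j=j_0,\dots,j_n=k$, of the terms
\[
\int_{\eta<\zeta_n<\dots<\zeta_1<\zeta}e^{-s\theta}\prod_{l=1}^nc_{j_{l-1}j_l}(\zeta_l)\,d\zeta_1\cdots d\zeta_n .
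\]
Here, with $\zeta_0=\zeta$ and $\zeta_{n+1}=\eta$,
\[
\theta=\alpha_j(\zeta)-\alpha_k(\eta)-\sum_{l=1}^n\phi_{j_{l-1}j_l}(\zeta_l)=\sum_{l=0}^n\int_{\zeta_{l+1}}^{\zeta_l}a_{j_l} .
\]
Hence $|\theta|\le\ell$. Each term is therefore the Laplace transform of a measure on $[-\ell,\ell]$ of total variation at most $(\max\|c_{jk}\|_\infty)^n/n!$. There are at most $d^n$ chains of length $n$, and the first claim follows.

Put $\nu_{jk}:=(\phi_{jk})_*(|c_{jk}|\,d\zeta)$. For $j=k$ this is a point mass. For $j\ne k$ the contribution of $\{a_j\ne a_k\}$ is absolutely continuous by Lemma \ref{area}, and that of $Z_{jk}$ is atomic if the crossings are tame. So $\nu_{jk}\in\mathcal M_0$. The measure belonging to a chain is dominated by a reflected translate of $\nu_{j_0j_1}*\dots*\nu_{j_{n-1}j_n}$, and hence lies in $\mathcal M_0$ as well.
\end{proof}

Fix $\tau>0$ and $s\in\C$. Put $\T:=\R/\tau\Z$, $\Pi:=(0,1)\times\T$ and $s_k:=s+2\pi ik/\tau$. On $L^p(\T;\C^d)$ define
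\[
(\bP(\zeta,\eta)h)(t):=\int e^{-s\theta}\,m_{\zeta,\eta}(d\theta)\,h(t-\theta),\qquad \bM:=W_0+W_1\bP(1,0).
\]
These operators multiply the $k$th Fourier coefficient by $\Psi^{s_k}(\zeta,\eta)$ and by $M(s_k)$, respectively. Their norms are bounded uniformly in $\zeta$ and $\eta$, by a constant that depends on $s$ only through $\Re s$.Following \cite{JKZ21}, we let a control $u$ act on all boundary conditions:
\begin{equation}\label{control}
a\Big(\frac{\partial}{\partial t}+s\Big)x+\frac{\partial x}{\partial\zeta}=Cx+af,\qquad W_0x(0,\cdot)+W_1x(1,\cdot)=u .
\end{equation}
Here $x$, $f$ and $u$ are trigonometric polynomials in $t\in\T$, with coefficients in $W^{1,p}$, $X_p$ and $\C^d$. With $h:=x(0,\cdot)$, system \eqref{control} is equivalent to
\begin{align}
x(\zeta,\cdot)&=\bP(\zeta,0)h+\int_0^\zeta\bP(\zeta,\eta)a(\eta)f(\eta,\cdot)\,d\eta,\label{side}\\
u&=\bM h+W_1\int_0^1\bP(1,\eta)a(\eta)f(\eta,\cdot)\,d\eta.\label{bdry}
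\end{align}
If $u=0$, then $t\mapsto x(\cdot,t)$ is a classical solution of $\dot x=(A_1-s)x+f$. With $S(t):=e^{-st}T_1(t)$ this gives
\begin{equation}\label{voc}
x(\cdot,t)=S(t-r)x(\cdot,r)+\int_r^tS(t-\theta)f(\cdot,\theta)\,d\theta,\qquad r\le t .
\end{equation}
In particular, by periodicity,
\begin{equation}\label{per}
(I-S(\tau))x(\cdot,0)=\int_0^\tau S(\tau-\theta)f(\cdot,\theta)\,d\theta .
\end{equation}

\begin{proposition}\label{crit}
Let $1\le p\le\infty$. Then $e^{s\tau}\in\rho(T_p(\tau))$ if and only if there is $L>0$ such that
\begin{equation}\label{lower}
\|h\|_p\le L\|\bM h\|_p\quad\text{for all trigonometric polynomials }h:\T\to\C^d .
\end{equation}
The constant $L$ can be chosen to depend on $s$ only through $\Re s$ and a bound for the norm of $(I-e^{-s\tau}T_p(\tau))^{-1}$.
\end{proposition}

\begin{proof}
Assume that $I-S(\tau)$ is invertible on $X_p$. By \eqref{per} and \eqref{voc}, every solution of \eqref{control} with $u=0$ satisfies
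\begin{equation}\label{apriori}
\|x\|_{L^p(\Pi)}\lesssim\|f\|_{L^p(\Pi)} .
\end{equation}
Choose matrices $B_0,B_1$ with $W_0B_0+W_1B_1=I$. Given $h$, put $u:=\bM h$ and
\[
z(\zeta,\cdot):=(1-\zeta)\bP(\zeta,0)B_0u+\zeta\,\bP(\zeta,1)B_1u .
\]
Then $z$ solves \eqref{control} with control $u$ and with $af=\bP(\cdot,1)B_1u-\bP(\cdot,0)B_0u$. Both $z$ and $f$ have norm $\lesssim\|u\|_p$ in $L^p(\Pi)$. The function $\bP(\cdot,0)h$ solves \eqref{control} with the same control and without forcing. Applying \eqref{apriori} to the difference, we find
\[
\|\bP(\cdot,0)h\|_{L^p(\Pi)}\lesssim\|u\|_p .
\]
Since $h=\bP(0,\zeta)\bP(\zeta,0)h$ for every $\zeta$, this proves \eqref{lower}. The constants have the stated dependence on $s$.

Conversely, assume \eqref{lower}. Then every $M(s_k)$ is invertible. If $S(\tau)y=y$, the $k$th Fourier coefficient of $t\mapsto S(t)y$ lies in $\ker(s_k-A_1)=\{0\}$. Hence $y=0$, and $I-S(\tau)$ is injective.

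For a trigonometric polynomial $f$ we solve \eqref{bdry} with $u=0$ for $h$, and define $x$ by \eqref{side}. By \eqref{lower} and H\"older's inequality, \eqref{apriori} holds. Averaging \eqref{voc} with $t=\tau$ over $r\in(0,\tau)$ then yields
\begin{equation}\label{trace}
\|x(\cdot,0)\|_{X_p}\lesssim\|f\|_{L^p(\Pi)} .
\end{equation}
Let $y\in X_p$ and $f(\cdot,\theta):=\tau^{-1}S(\theta)y$ for $0\le\theta<\tau$. Let $f_n$ be the Fej\'er means of $f$ in the time variable, and $x_n$ the corresponding solutions. If $p<\infty$, then $x_n(\cdot,0)$ converges in $X_p$ by \eqref{trace}. If $p=\infty$, this sequence is bounded, so a subsequence converges weak$^*$ in $X_\infty$ and hence weakly in $X_1$. In both cases $f_n\to f$ in $L^1(\Pi)$. By \eqref{per} the limit $x_0\in X_p$ satisfies $(I-S(\tau))x_0=S(\tau)y$. Thus $(I-S(\tau))(x_0+y)=y$, and $I-S(\tau)$ is surjective on $X_p$.
\end{proof}

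The first half of the next proof is the determinant argument of \cite{JKZ21}.

\begin{lemma}\label{det}
For all $R,\delta>0$ we have $\inf\{|g(s)|:\ |\Re s|\le R,\ \dist(s,\Sigma)\ge\delta\}>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{measure}, $g$ is entire and bounded on vertical strips. Let $r>\omega_2$. By the Neumann series, $(I-e^{-s}T_2(1))^{-1}$ is bounded uniformly on the line $\Re s=r$. Proposition \ref{crit} with constant $h$ gives $\|M(s)^{-1}\|\le L$ on this line, and therefore $|g(s)|\ge L^{-d}$ there.

Suppose that $g(\lambda_n+i\xi_n)\to0$, where $\lambda_n\in[-R,R]$, $\xi_n\in\R$ and $\dist(\lambda_n+i\xi_n,\Sigma)\ge\delta$. By Montel's theorem we may assume that $\lambda_n\to\lambda$ and that $g(\cdot+i\xi_n)$ converges locally uniformly to an entire function $g_\infty$. Then $g_\infty(\lambda)=0$ and $|g_\infty(r)|\ge L^{-d}$. By Hurwitz's theorem $g(\cdot+i\xi_n)$ has zeros converging to $\lambda$. This contradicts the choice of the points.
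\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Proof of parts 1) and 2) of Theorem \ref{main}}

Let $\tau>0$. The eigenfunctions belong to every $X_p$, so $\overline{e^{\tau\Sigma}}\subset\sigma(T_p(\tau))$.

Conversely, let $e^{s\tau}\notin\overline{e^{\tau\Sigma}}$. Then the points $s_k$ stay at a positive distance from $\Sigma$, and Lemma \ref{det} gives
\[
\inf_{k\in\Z}|g(s_k)|>0 .
\]
By Lemma \ref{measure}, the entries of $M(s_k)$ are the Fourier coefficients of finite measures on $\T$, namely of periodizations of the entries of $W_0\delta_0+W_1e^{-s\theta}m_{1,0}(d\theta)$. The same therefore holds for $g(s_k)$ and for the entries of the adjugate matrix in
\[
M(s_k)^{-1}=g(s_k)^{-1}\operatorname{adj}M(s_k).
\]
In particular $\sup_k\|M(s_k)^{-1}\|<\infty$, and Parseval's identity gives \eqref{lower} for $p=2$.

If the crossings are tame, then these measures belong to $\mathcal M_0$. By Lemma \ref{wiener}, $(M(s_k)^{-1})_{k\in\Z}$ is the sequence of Fourier coefficients of a finite matrix measure. Hence \eqref{lower} holds for all $1\le p\le\infty$.

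In either case Proposition \ref{crit} shows that $e^{s\tau}\in\rho(T_p(\tau))$. \qed

\subsection{Proof of part 3) of Theorem \ref{main}}

We first show that the $L^p$-spectrum of the semigroup detects the eigenvalues of a different system. Let $Z$ and $\phi$ be as in Lemma \ref{phi}, and let $p$, $\kappa$, $w$ and $h_n$ be as in Proposition \ref{approx}.

\begin{lemma}\label{limit}
Consider a system \eqref{pde} with $\alpha_j(1)\in\Z$ and $c_{jj}=0$ for all $j$. Assume that for each pair $j\ne k$ one of the following holds:
\[
\text{\rm(a)}\ \ \phi_{jk}=\phi\ \text{ or }\ \phi_{jk}=-\phi,\qquad\qquad\text{\rm(b)}\ \ a_j\ne a_k\ \text{ a.e.}
\]
Put $\tilde c_{jk}:=w\one_Zc_{jk}$ in case {\rm(a)}, and $\tilde c_{jk}:=0$ otherwise. Suppose that for some $s\in\C$ the problem
\begin{equation}\label{limitode}
v_j'=\sum_k\tilde c_{jk}e^{s\phi_{jk}}v_k,\qquad W_0v(0)+W_1e^{-s\alpha(1)}v(1)=0,
\end{equation}
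has a solution $v\ne0$. Then $e^s\in\sigma(T_p(1))$.
\end{lemma}

\begin{proof}
Let $\tau=1$, and let $\mathbf C(\zeta)$ be the operator on $L^p(\T;\C^d)$ with entries $c_{jk}(\zeta)e^{s\phi_{jk}(\zeta)}U_{\phi_{jk}(\zeta)}$. It is bounded uniformly in $\zeta$. For $h\in L^p(\T;\C^d)$ let $y$ be the solution of
\[
y(\zeta)=h+\int_0^\zeta\mathbf C(\eta)y(\eta)\,d\eta .
\]
Compare Fourier coefficients with \eqref{Y}. Since $\alpha_j(1)\in\Z$, we obtain
\[
\bM h=W_0h+W_1e^{-s\alpha(1)}y(1).
\]
Let $y_n$ be the solution for $h=v(0)h_n$, and put $z_n(\zeta):=y_n(\zeta)-v(\zeta)h_n$. Then
\[
z_n(\zeta)=\int_0^\zeta\mathbf C(\eta)z_n(\eta)\,d\eta+R_n(\zeta),\qquad
R_n(\zeta):=\int_0^\zeta\big(\mathbf C(\eta)v(\eta)h_n-v'(\eta)h_n\big)\,d\eta .
\]
Fix $\zeta$, and put $b_{jk}:=\one_{[0,\zeta]}c_{jk}e^{s\phi_{jk}}v_k$. The $j$th component of $R_n(\zeta)$ is a sum over $k\neq j$. In case (b) the $k$th summand is $\int_0^1b_{jk}U_{\phi_{jk}}h_n\,d\eta$. In case (a) it is
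\[
\int_{[0,1]\setminus Z}b_{jk}U_{\pm\phi}h_n\,d\eta+\int_Zb_{jk}\big(U_{\pm\phi}h_n-wh_n\big)\,d\eta .
\]
The last integral tends to zero by \eqref{sing}. By Lemma \ref{area}, the other integrals are convolutions of $h_n$ with fixed functions in $L^1(\T)$. They tend to zero by \eqref{ac}.

Thus $\|R_n(\zeta)\|_p\to0$ for each $\zeta$, and these norms are uniformly bounded. Gronwall's lemma and dominated convergence give
\[
\|z_n(1)\|_p\lesssim\|R_n(1)\|_p+\int_0^1\|R_n(\zeta)\|_p\,d\zeta\to0 .
\]
By the boundary condition in \eqref{limitode},
\[
\bM(v(0)h_n)=W_1e^{-s\alpha(1)}z_n(1)\to0,
\]
while $\|v(0)h_n\|_p=|v(0)|>0$. Trigonometric polynomials are dense and $\bM$ is bounded, so \eqref{lower} fails. Proposition \ref{crit} gives the claim.
\end{proof}

\begin{proof}[Proof of part 3) of Theorem \ref{main}]
Define
\begin{equation}\label{a12}
a_1:=1+\tfrac12\phi',\qquad a_2:=1-\tfrac12\phi' .
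\end{equation}
These functions are smooth, periodic and positive. Moreover, $\phi_{12}=\phi$ and $\alpha_1(1)=\alpha_2(1)=1$. Integration by parts shows that $A_2$ is skew-symmetric for the energy norm. Hence $\sigma(A_2)=\Sigma\subset i\R$, so $A_2$ is skew-adjoint and $\omega_2=0$.

Let $p\ne2$ be finite. We substitute $v_1=q_1$ and $v_2=(\kappa/w)q_2$ in \eqref{limitode}. Since $w^2=-\kappa^2$, this gives
\begin{equation}\label{q}
q_1'=\kappa\one_Ze^{s\phi}q_2,\qquad q_2'=\kappa\one_Ze^{-s\phi}q_1,\qquad q(1)=e^sq(0).
\end{equation}
For $s\in[0,1]$ the matrix mapping $q(0)$ to $q(1)$ has positive entries and depends continuously on $s$. Let $\varrho(s)$ be its Perron eigenvalue. As $|\phi|\le1$, every positive solution satisfies
\[
\kappa e^{-1}\one_Z\,(q_1+q_2)\le(q_1+q_2)'\le e\,\one_Z\,(q_1+q_2).
\]
Applying this to the Perron eigenvector and using $|Z|=\frac14$, we obtain
\[
\frac\kappa{4e}\le\log\varrho(s)\le\frac e4<1,\qquad 0\le s\le1 .
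\]
By the intermediate value theorem there is $s\in[\kappa/(4e),1)$ with $\varrho(s)=e^s$. For this $s$, problem \eqref{q} has a nonzero solution. Lemma \ref{limit} yields $e^s\in\sigma(T_p(1))$, and so $\omega_p\ge s\ge\kappa/11$.

Finally, the Riesz--Thorin theorem gives $\omega_4\le\frac12(\omega_2+\omega_\infty)$. Hence $\omega_\infty\ge2\omega_4>0$.
\end{proof}

\section{Examples}

Let $V$ and $\Omega$ be the transversal and the angular velocity of a Timoshenko beam, $Q$ its shear force and $B$ its bending moment. The equations of motion are
\begin{equation}\label{timo}
\rho V_t=Q_\zeta,\qquad k^{-1}Q_t=V_\zeta-\Omega,\qquad I_\rho\Omega_t=B_\zeta+Q,\qquad (EI)^{-1}B_t=\Omega_\zeta .
\end{equation}
The mass density $\rho$, the shear stiffness $k$, the rotary inertia $I_\rho$ and the bending stiffness $EI$ are positive Lipschitz functions on $[0,1]$. In the variables $V\mp Q/\sqrt{k\rho}$ and $\Omega\mp B/\sqrt{EI\,I_\rho}$ the equations take the form \eqref{pde}. The entries of $a$ are $\pm\sqrt{\rho/k}$ and $\pm\sqrt{I_\rho/EI}$.

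\subsection{A Timoshenko beam with boundary damping}

Clamp the beam at $\zeta=0$, and impose $Q=-\gamma_1V$ and $B=-\gamma_2\Omega$ at $\zeta=1$, where $\gamma_1,\gamma_2\ge0$. These conditions express the incoming variables through the outgoing ones, so Assumption \ref{A1} is satisfied.

Suppose that the set on which $k/\rho=EI/I_\rho$ has a boundary of measure zero. By Remark \ref{rem:tame} and Theorem \ref{main}, the growth bound of $(V,Q,\Omega,B)$ equals $\sup\Re\Sigma$ in every $L^p$ and in the supremum norm. The two wave speeds may cross or touch infinitely often.

\subsection{A simply supported Timoshenko beam}

Now let $\rho=1/k=a_1$ and $I_\rho=1/EI=a_2$, with the smooth functions \eqref{a12}. Impose $V=B=0$ at both ends. The energy is conserved, so $\Sigma\subset i\R$ and $\omega_2=0$. We show that $\omega_p>0$ for all $p\ne2$.

For $x=(V-Q,\ \Omega-B,\ V+Q,\ \Omega+B)$, the equations \eqref{timo} become \eqref{pde} with
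\[
a=\diag(a_1,a_2,-a_1,-a_2),\qquad
C=\frac12\begin{bmatrix}0&1&0&1\\-1&0&1&0\\0&1&0&1\\1&0&-1&0\end{bmatrix}.
\]
The boundary conditions are $x_3=-x_1$ and $x_4=x_2$ at both ends. We have $\phi_{12}=\phi$ and $\phi_{34}=-\phi$, and the speeds in all other pairs have opposite signs. So Lemma \ref{limit} applies for finite $p\ne2$.

The substitution $v=(q_1,\frac\kappa wq_2,-q_3,\frac\kappa wq_4)$ turns \eqref{limitode} into
\begin{align*}
q_1'&=\tfrac\kappa2\one_Ze^{s\phi}q_2,& q_2'&=\tfrac\kappa2\one_Ze^{-s\phi}q_1,\\
q_3'&=-\tfrac\kappa2\one_Ze^{-s\phi}q_4,& q_4'&=-\tfrac\kappa2\one_Ze^{s\phi}q_3,
\end{align*}
with $(q_3,q_4)(0)=(q_1,q_2)(0)$ and $(q_3,q_4)(1)=e^{-2s}(q_1,q_2)(1)$.

Solve the first pair from $0$ to $1$, and then the second pair from $1$ to $0$. For $s\in[0,1]$ the product of the two transfer matrices has positive entries. As before, its Perron eigenvalue satisfies $\kappa/(4e)\le\log\varrho(s)\le e/4$. Hence $\varrho(s)=e^{2s}$ for some $s\ge\kappa/(8e)$, and for this $s$ the boundary value problem has a nonzero solution. Thus $\omega_p\ge\kappa/(8e)>0$. The case $p=\infty$ follows again by interpolation.

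\section{Closing remarks and open problems}

We have shown that crossing speeds never affect the weak spectral mapping theorem in $L^2$, and that in the other $L^p$ spaces they can do so only if the crossings are not tame. The counterexample comes close to analyticity. Given $\gamma>1$, choose the function $\beta$ in Lemma \ref{phi} in a Gevrey class of order less than $\gamma$. Then each $\beta_G$ has finite norm $\sup_n\|\beta_G^{(n)}\|_\infty/(n!)^\gamma$. If the integers $e_j$ grow fast enough, the series defining $\psi$ converges in this norm. So part 3) of Theorem \ref{main} holds with coefficients in any prescribed Gevrey class of order $\gamma>1$, whereas analytic speeds fall under part 2).

The instability is invisible to regular initial states. For \eqref{ex} the graph norm of $A_2$ is conserved and is equivalent to the $H^1$-norm. Hence every solution starting in $\mathcal D(A_2)$ stays bounded in the supremum norm.

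Proposition \ref{crit} describes the nonzero spectrum of $T_p(\tau)$ exactly, for every system and every $p$. Tameness, in contrast, has only been shown to be sufficient. We do not know a condition on the speeds alone that is necessary and sufficient for \eqref{smt} to hold for all $C$ and $K$. Nor have we determined the exact value of $\omega_p$ for the system \eqref{ex}.

\end{document}
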